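# A short proof of Kim's theorem on the number of countable models

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of Kim's theorem that a countable supersimple theory has one or infinitely many countable models. The proof uses the definition of supersimplicity and elementary properties of forking that hold in every first order theory. In particular, it does not use the symmetry of forking.

## 1 Introduction

Throughout, $T$ is a complete theory in a countable language, with infinite models. Lachlan [6] proved the following.

**Theorem 1.1** *A superstable $T$ with finitely many countable models, up to isomorphism, is $\aleph_0$-categorical.*

Our purpose is to give a simpler proof of its extension by Kim [4].

**Theorem 1.2** *A supersimple $T$ with finitely many countable models, up to isomorphism, is $\aleph_0$-categorical.*

Lascar [7] derived Theorem 1.1 from the finiteness of weight. Pillay [8] gave a short account of Lachlan's argument, using forking and the Open Map Theorem. The Open Map Theorem fails in simple theories, and Kim replaced it by a proposition saying that *nonsymmetric* semi-isolation implies forking. He then built a binary tree of tuples whose antichains are independent. Both steps rest on his theorems that forking in a simple theory is symmetric and fully transitive [3]. For a later extension to certain NSOP$_1$ theories see [5], and for a survey see [9].

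The proof below needs neither of those theorems. It also dispenses with prime models, with the nonsymmetry of semi-isolation, and with the tree. The main new point is the proof of Proposition 2.2, where a coheir over a model omitting a type produces an infinite forking chain directly. One short recursion, Lemma 2.1, serves both for that proposition and for the theorem.

Several ingredients are borrowed. Semi-isolation is due to Pillay [8], and Fact 3.1 goes back to Benda [1]. The formula $\varphi(v,x)\wedge\varphi(x,u)$ comes from [4, Proposition 2.3], and the sequence in Section 3 corresponds to one branch of Kim's tree. The link between semi-isolation and finite satisfiability appears in Tanović [11, §1].

We work in a monster model. Letters $a,b,c,\dots$ denote tuples, which are finite except in Lemma 2.1. We write $c_{<n}$ for $c_0\dots c_{n-1}$, and $a\equiv_C b$ for $tp(a/C)=tp(b/C)$. To *move* a tuple *over* $C$ is to replace it by one with the same type over $C$.

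A formula $\varphi(x,b)$ *$k$-divides* over $C$ if there are $b_i\equiv_C b$ $(i<\omega)$ such that $\{\varphi(x,b_i)\mid i<\omega\}$ is $k$-inconsistent. It *divides* if it $k$-divides for some $k$. By Ramsey's theorem and compactness, $tp(A/CD)$ contains no formula dividing over $C$ if and only if every $C$-indiscernible sequence starting with $D$ can be moved over $CD$ so as to become $AC$-indiscernible [10, 1.4]. A type *forks* over $C$ if it implies a finite disjunction of formulas dividing over $C$. We write $A\downarrow_C B$ if $tp(A/BC)$ does not fork over $C$, and omit $C$ when it is empty. The order of $A$ and $B$ matters.

The next fact is standard (see [2, §2]). We include the proof to show that it needs no hypothesis on $T$.

**Fact 1.3** *(i) (Monotonicity) If $AA'\downarrow_C BD$, then $A\downarrow_C B$ and $A\downarrow_{CD}B$.*

*(ii) (Extension) If $A\downarrow_C B$, then any $D$ can be moved over $BC$ so that $A\downarrow_C BD$.*

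*(iii) (Left transitivity) If $A\downarrow_C D$ and $B\downarrow_{AC}D$, then $AB\downarrow_C D$.*

*Proof.* (i) is immediate. For (ii), $tp(A/BC)$ is consistent with the negations of all formulas over $BCD$ that fork over $C$. Realize this set and apply an automorphism fixing $BC$.

For (iii), suppose that $tp(AB/CD)$ implies a finite disjunction of formulas over $E$, each dividing over $C$. Move $E$ over $CD$ so that $A\downarrow_C DE$, and then over $ACD$ so that $B\downarrow_{AC}DE$. Any $C$-indiscernible sequence starting with $DE$ can now be moved over $CDE$ to become $AC$-indiscernible, and then $ABC$-indiscernible. So $tp(AB/CDE)$ contains none of the disjuncts, which is absurd. □

As usual, $T$ is *supersimple* if for every $e$ and $B$ there is a finite $F\subseteq B$ with $e\downarrow_F B$. (In [4] this is phrased with dividing; see Remark 3.2.) Taking $B=\emptyset$ and $B=\{c_n\mid n<\omega\}$ gives the only two consequences we use.

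**(S1)** $e\downarrow\emptyset$ for every $e$.

**(S2)** For every $e$ and every sequence $\langle c_n\mid n<\omega\rangle$, there is $n$ with $e\downarrow_{c_{<n}}c_n$.

## 2 Forking and semi-isolation

We begin with the recursion that will be used twice. It works in any theory, for tuples of any length.

**Lemma 2.1** *Suppose that $d\equiv d'$ and $c\downarrow d'$. Then there are $c_n,d_n$ $(n<\omega)$, with $d_0=d$, such that for all $n$*
$$d_nc_nd_{n+1}\equiv dcd'\qquad\text{and}\qquad c_{<n}\downarrow d_nc_n .$$

*Proof.* Suppose we have $d_n\equiv d$ with $c_{<n}\downarrow d_n$, as we trivially do for $n=0$. Choose $c_n,d_{n+1}$ with $d_nc_nd_{n+1}\equiv dcd'$, and move them over $d_n$ so that $c_{<n}\downarrow d_nc_nd_{n+1}$. Then $c_n\downarrow d_{n+1}$ and $c_{<n}\downarrow_{c_n}d_{n+1}$. Left transitivity gives $c_{<n+1}\downarrow d_{n+1}$, and the recursion continues. □

Let $p$ be a complete type over $\emptyset$. For realizations $a,b$ of $p$, write $a\to b$ ($a$ *semi-isolates* $b$) if some formula $\varphi(a,y)\in tp(b/a)$ implies $p(y)$. In that case $\varphi(a',y)$ implies $p(y)$ for every $a'\models p$. The relation $\to$ is transitive: if $\varphi_1$ witnesses $a\to b$ and $\varphi_2$ witnesses $b\to c$, then $\exists x(\varphi_1(a,x)\wedge\varphi_2(x,y))$ witnesses $a\to c$.

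**Proposition 2.2** *Let $T$ be supersimple, and let $p\in S(\emptyset)$ be omitted in a model $M$. If $a,b\models p$ and $a\to b$, then $tp(a/b)$ forks over $\emptyset$.*

*Proof.* Let $\varphi$ witness $a\to b$, and suppose that $a\downarrow b$. Fix a global type $q(y)\supseteq p(y)$ that is finitely satisfiable in $M$. If $v\models p$, the formula $\exists x(\varphi(v,x)\wedge\varphi(x,y))$ implies $p(y)$, so it has no solution in $M$. Hence
$$\neg\exists x\,(\varphi(v,x)\wedge\varphi(x,y))\in q\qquad\text{for every }v\models p.\tag{$*$}$$

Choose $u_n\models q|Mu_{<n}$ for $n<\omega$. The coheir sequence $U=\langle u_n\mid n<\omega\rangle$ is indiscernible, and $tp(a/b)$ does not divide over $\emptyset$. So there is $e$ with $eu_n\equiv ab$ for all $n$. Since $e\equiv b$ and $a\downarrow b$, extension gives $v$ with $ve\equiv ab$ and $v\downarrow eU$.

Apply Lemma 2.1 with $c=v$ and $d=d'=eU$, so that every $d_n$ equals $eU$. We obtain tuples $v_n$ with
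$$v_ne\equiv ab\qquad\text{and}\qquad v_{<n}\downarrow eUv_n .$$
By (S2), there is $n$ with $e\downarrow_{u_{<n}v_{<n}}u_nv_n$. Also $v_{<n}\downarrow_{u_{<n}}u_nv_n$ by monotonicity. Left transitivity now gives
$$e\downarrow_{u_{<n}}u_nv_n .$$

But $e$ satisfies $\varphi(v_n,x)\wedge\varphi(x,u_n)$, and this formula divides over $u_{<n}$. To see this, recursively choose $u'_i\models q|u_{<n}v'_{<i}$ and then $v'_i$ with $u'_iv'_i\equiv_{u_{<n}}u_nv_n$. This is possible because $u'_i$ and $u_n$ both realize $q|u_{<n}$. For $i<j$, the formula $\varphi(v'_i,x)\wedge\varphi(x,u'_j)$ is inconsistent by $(*)$. So the formulas $\varphi(v'_i,x)\wedge\varphi(x,u'_i)$ are pairwise inconsistent, and we have a contradiction. □

**Remark 2.3** Ehrenfeucht's theory of a dense order with increasing constants, considered in [4, Remark 2.5], gives a picture of this proof. Let $p$ be the type of an element above all the constants, and let $\varphi(x,y)$ be $x<y$. For realizations $a<b$ of $p$ we do have $a\downarrow b$. The construction then yields the nested intervals $v_0<v_1<\dots<e<\dots<u_1<u_0$, which violate (S2).

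## 3 Proof of Theorem 1.2

Assume from now on that $T$ has finitely many countable models and is not $\aleph_0$-categorical.

**Fact 3.1** *There is $p\in S(\emptyset)$, omitted in some model, such that for any $b,s\models p$ there is $a\models p$ with $a\to b$ and $a\to s$.*

*Proof.* List up to isomorphism the countable models $M_1,\dots,M_k$ that omit some complete type over $\emptyset$. By the Ryll-Nardzewski and omitting types theorems, $k\geq1$. Let $a_i$ realize a type omitted in $M_i$, and put $a=a_1\dots a_k$ and $p=tp(a)$. Every $M_i$ omits $p$. Hence a countable model realizing $p$ realizes every complete type over $\emptyset$.

Let $b,s\models p$. By the omitting types theorem, applied with constants for $a$, some consistent formula $\chi(a,y,z)$ implies $tp(bs)$. After moving $a$, we may assume that $\chi(a,b,s)$ holds. Then $\exists z\,\chi(a,y,z)$ witnesses $a\to b$, and $\exists y\,\chi(a,y,z)$ witnesses $a\to s$. □

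*Proof of Theorem 1.2.* Suppose that $T$ is also supersimple, and take $p$ as in Fact 3.1. By (S1) and extension, there are $b,s\models p$ with $b\downarrow s$. Choose $a\models p$ with $a\to b$ and $a\to s$.

Lemma 2.1, with $(d,c,d')=(a,b,s)$, gives realizations $a_n,b_n$ of $p$ such that
$$a_n\to a_{n+1},\qquad a_n\to b_n,\qquad b_{<n}\downarrow b_n .$$
By (S2), there is $n$ with $a_0\downarrow_{b_{<n}}b_n$. Left transitivity gives $a_0\downarrow b_n$. But $a_0\to a_1\to\dots\to a_n\to b_n$, so $a_0\to b_n$. This contradicts Proposition 2.2. □

**Remark 3.2** The hypothesis in [4] is that every complete type does not *divide* over some finite subset of its domain. This is known to be equivalent to our definition [3]. For completeness we check the required implication directly, so that nothing from [3] is needed even to match the definitions.

Suppose that $tp(e/B)$ forks over every finite subset of $B$. Choose finite sets $B_0\subseteq B_1\subseteq\dots\subseteq B$, finite sets of formulas $\Delta_n$, tuples $c_n$ and numbers $k_n$ such that $tp(e/B_{n+1})$ implies $\bigvee_{\chi\in\Delta_n}\chi(x,c_n)$, and each disjunct $k_n$-divides over $B_n$. These conditions persist when $c_n$ is moved over $B_{n+1}$.

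Fix $N$. For $n=N,\dots,0$ we move $c_n$ and then pick $\chi_n\in\Delta_n$ with $\models\chi_n(e,c_n)$, arranging that $\chi_m(x,c_m)$ $k_m$-divides over $B_mc_n\dots c_{m-1}$ whenever $n\le m\le N$. To place $c_n$, treat $m=n+1,\dots,N$ in turn. Take a witness to the dividing of $\chi_m(x,c_m)$ that is indiscernible over $D_m=B_mc_{n+1}\dots c_{m-1}$. By Ramsey's theorem and compactness, move $c_n$ over $D_m$ so that the witness is indiscernible over $D_mc_n$. This preserves what was arranged for smaller $m$, since $D_m$ contains the parameters involved.

By König's lemma, the $\chi_n$ can be chosen independently of $N$. The condition "$\chi(x,y)$ $k$-divides over $z$" is type-definable in $y,z$. So compactness gives $e'$ and $c'_n$ $(n<\omega)$ such that each $\chi_n(x,c'_n)$ holds of $e'$ and divides over $c'_{<n}$. Thus $tp(e'/c'_0c'_1\dots)$ divides over every finite subset of its domain.

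## References

[1] M. Benda, Remarks on countable models, *Fund. Math.* 81 (1974), 107–119.

[2] A. Chernikov and I. Kaplan, Forking and dividing in NTP$_2$ theories, *J. Symbolic Logic* 77 (2012), 1–20.

[3] B. Kim, Forking in simple unstable theories, *J. London Math. Soc.* (2) 57 (1998), 257–267.

[4] B. Kim, The number of countable models of a countable supersimple theory, preprint, 1996, arXiv:math/9602217; published version in *J. London Math. Soc.* (2) 60 (1999). Our numbering refers to the preprint.

[5] B. Kim, On the number of countable models of a countable NSOP$_1$ theory without weight $\omega$, *J. Symbolic Logic* 84 (2019).

[6] A. H. Lachlan, On the number of countable models of a countable superstable theory, in *Logic, Methodology and Philosophy of Science IV*, North-Holland, 1973, 45–56.

[7] D. Lascar, Ranks and definability in superstable theories, *Israel J. Math.* 23 (1976), 53–87.

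[8] A. Pillay, Countable models of stable theories, *Proc. Amer. Math. Soc.* 89 (1983), 666–672.

[9] A. Pillay and P. Tanović, The number of countable models of first-order theories, arXiv:2508.06854.

[10] S. Shelah, Simple unstable theories, *Ann. Math. Logic* 19 (1980), 177–203.

[11] P. Tanović, Generically stable regular types, arXiv:1308.5768.
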